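\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\Om}{\Omega}
\newcommand{\bO}{\overline\Omega}
\newcommand{\pO}{{\partial\Omega}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\res}{\,\llcorner\,}

\begin{document}
\title{Sharp asymptotics for higher dimensional Ginzburg-Landau equations with arbitrary anchoring strength}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Om\subset\R^n$, $n\ge3$, be a bounded smooth domain. We consider solutions of
$$-\Delta u_\e=\e^{-2}(1-|u_\e|^2)u_\e\ \text{ in }\Om,\qquad
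\partial_\nu u_\e+\la_\e(u_\e-g_\e)=0\ \text{ on }\pO,$$
with arbitrary $\la_\e\ge0$ and with energy at most a multiple of the cost of one vortex. After dividing by a harmonic map that accounts for the topology of $\Om$, we prove uniform $W^{1,p}$ bounds in the optimal range $p<2$, and convergence up to the boundary away from the vortex set. The vortex set carries a rectifiable varifold that is stationary with free boundary, and we find the sharp lower bound for its density, including on $\pO$. This strengthens a theorem of Bauman, Phillips and Wang and answers the questions they left open.
\end{abstract}

\section{Introduction}

Let $\Om\subset\R^n$ be a bounded, connected, smooth domain. The Ginzburg-Landau energy of $u:\Om\to\R^2=\mathbb C$ is the integral of
$$e_\e(u)=\frac12|\nabla u|^2+\frac{(1-|u|^2)^2}{4\e^2},\qquad 0<\e\le1.$$
Its critical points with Dirichlet data were analyzed as $\e\to0$ by Bethuel-Brezis-H\'elein \cite{BBH} for $n=2$, and by Lin-Rivi\`ere \cite{LR1,LR2} and Bethuel-Brezis-Orlandi \cite{BBO} in higher dimensions. Energy of order $|\log\e|$ concentrates on a stationary rectifiable $(n-2)$-varifold. In the interior, Bethuel-Orlandi-Smets \cite{BOS} bounded the potential energy, and Pigati-Stern \cite{PS} proved that the density lies in $\{\pi\}\cup[2\pi,\infty)$. For interior $W^{1,p}$ estimates see \cite{BBM,BOS}. Canevari-Fu-Wang \cite{CFW} recently obtained global estimates for all $p<2$ for three-dimensional minimizers with Dirichlet data, when the vacuum manifold has finite fundamental group. The Neumann problem was studied by Chiron \cite{Chi} and by Cheng \cite{Ch}, who proved stationarity with free boundary when the boundary is convex.

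In models of nematic liquid crystals, the boundary orientation is often only favored by a surface energy. This \emph{weak anchoring} leads to the functional
$$F_\e(u)=\int_\Om e_\e(u)+\frac{\la_\e}2\int_\pO|u-g_\e|^2,\qquad 0\le\la_\e<\infty,$$
whose critical points solve
\begin{equation}\label{GL}
\begin{cases}
-\Delta u_\e=\e^{-2}(1-|u_\e|^2)u_\e&\text{in }\Om,\\
\partial_\nu u_\e+\la_\e(u_\e-g_\e)=0&\text{on }\pO,
\end{cases}
\end{equation}
with $\nu$ the outer unit normal. For planar minimizers and $\la_\e=K\e^{-\alpha}$, Alama-Bronsard-Galv\~ao-Sousa \cite{ABG} showed that vortices lie on the boundary if $\alpha<\frac12$ and inside if $\alpha>\frac12$. The reason is that an interior vortex costs $\pi|\log\e|$, while a boundary vortex costs $2\pi\log\la_\e$.

From here on $n\ge3$, and we assume

\smallskip
\noindent Condition ({\bf G}): $g_\e\in C^2(\pO,\mathbb S^1)$ and $\|g_\e\|_{C^2}\le C_0$.
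\smallskip

\noindent Bauman-Phillips-Wang \cite{BPW} studied solutions with $F_\e(u_\e)\le M|\log\e|$ and $\la_\e=K\e^{-\alpha}$, $0\le\alpha<1$. Their main theorem asserts a $W^{1,p}$ bound for $p<\frac n{n-1}$, rectifiability of the vortex set $\Sigma$, stationarity in the interior, and, for $\alpha=0$, H\"older convergence up to $\pO\setminus\Sigma$. They asked whether the limit map is H\"older continuous up to $\pO\setminus\Sigma$ for $\alpha>0$, whether it is $C^2$ there for $\alpha=0$, and whether $\Sigma\cap\pO$ has dimension $n-3$.

We treat all anchoring strengths. Every sequence $\e\to0$ has a subsequence of one of two types, and to each type we attach an energy scale:
\begin{itemize}
\item[(N)] $\la_\e\le K$, and $L_\e=|\log\e|$;
\item[(D)] $\la_\e\to\infty$, and $L_\e=\min\{|\log\e|,\,2\log\la_\e\}$.
\end{itemize}
Write $a\times b={\rm Im}(\bar ab)$ and identify $1$-forms with vector fields. Let $\mathcal H$ be the finite dimensional space of closed and co-closed smooth $1$-forms on $\bO$ whose normal part (case (N)) or tangential part (case (D)) vanishes on $\pO$. In case (N), $\dim\mathcal H=b_1(\Om)$. In case (D), $\mathcal H$ consists of the differentials of the harmonic functions that are locally constant on $\pO$, so $\mathcal H=0$ exactly when $\pO$ is connected. Let $\mathcal G$ be the group of smooth $\phi:\bO\to\mathbb S^1$ with $\phi\times\nabla\phi\in\mathcal H$ and, in case (D), $\phi=1$ on $\pO$. The forms $\phi\times\nabla\phi$ make up a lattice of full rank in $\mathcal H$.

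\begin{theorem}\label{main}
Assume {\rm({\bf G})} and either {\rm(N)} or {\rm(D)}. Let $u_\e\in C^2(\bO,\mathbb C)$ solve \eqref{GL}, with
\begin{equation}\label{bound}
F_\e(u_\e)\le ML_\e.
\end{equation}
There are $\phi_\e\in\mathcal G$, with $\phi_\e\equiv1$ if $\mathcal H=0$, such that for small $\e$, with $v_\e=\bar\phi_\e u_\e$,
\begin{gather}
\int_\Om\frac{(1-|u_\e|^2)^2}{\e^2}+\la_\e\int_\pO|u_\e-g_\e|^2\le C,\label{pot}\\
\int_\Om|\nabla v_\e|^p\le\frac C{2-p}\qquad\text{for all }1\le p<2.\label{Lp}
\end{gather}
Here $C$ depends only on $\Om,C_0,M$ and, in case {\rm(N)}, $K$. Along a subsequence, $\bar\phi_\e g_\e\to g_*$ weakly$^*$ in $L^\infty(\pO)$ and the following hold.

\smallskip\noindent{\rm(a)} $v_\e\rightharpoonup u_*$ in $W^{1,p}(\Om)$ for $p<2$, where $|u_*|=1$, $\nabla u_*\in L^{2,\infty}(\Om)$ and $\dv(u_*\times\nabla u_*)=0$. On $\pO$ we have $u_*=g_*$ in case {\rm(D)}, and $u_*\times\partial_\nu u_*=(\lim\la_\e)\,u_*\times g_*$ weakly in case {\rm(N)}.

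\smallskip\noindent{\rm(b)} There are $h_*\in\mathcal H$ and a closed $(n-2)$-rectifiable set $\Sigma\subset\bO$ with $H^{n-2}(\Sigma)<\infty$ such that
$$\frac1{L_\e}\Big(e_\e(u_\e)\,dx+\frac{\la_\e}2|u_\e-g_\e|^2H^{n-1}\res\pO\Big)\rightharpoonup
\mu_*=\frac12|h_*|^2dx+\Theta H^{n-2}\res\Sigma.$$
The varifold $(\Sigma,\Theta)$ is stationary with free boundary: $\int_\Sigma\Theta\dv_\Sigma X\,dH^{n-2}=0$ for every $X\in C^1(\bO,\R^n)$ tangent to $\pO$.

\smallskip\noindent{\rm(c)} $v_\e\to u_*$ in $C^{0,\gamma}_{\rm loc}\cap H^1_{\rm loc}(\bO\setminus\Sigma)$ for some $\gamma>0$, and $u_*$ is smooth in $\Om\setminus\Sigma$. Suppose $g_*\in C^{1,1}$, which is automatic in case {\rm(D)} and when $\mathcal H=0$. Then, for all $\beta<1$, $u_*\in C^{1,\beta}_{\rm loc}(\bO\setminus\Sigma)$ in case {\rm(D)} and $u_*\in C^{2,\beta}_{\rm loc}(\bO\setminus\Sigma)$ in case {\rm(N)}. If $g_*$ is smooth, so is $u_*$ on $\bO\setminus\Sigma$.

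\smallskip\noindent{\rm(d)} $\Theta\ge\pi$ at $H^{n-2}$-almost every point of $\Sigma$, including $\Sigma\cap\pO$.
\end{theorem}

For $\la_\e=K\e^{-\alpha}$ with any $\alpha\ge0$, \eqref{bound} is the energy hypothesis of \cite{BPW}. When $\alpha>0$ and the energy is divided by $|\log\e|$, the bound in (d) reads $\pi\min\{1,2\alpha\}$. Part (c) answers both regularity questions affirmatively. For $\la_\e=0$, part (b) removes the convexity hypothesis of \cite{Ch} for Euclidean domains. The interior case of (d) is due to \cite{PS} when $L_\e=|\log\e|$. The idea of dividing by a harmonic map comes from Stern \cite{St}, who used it on closed manifolds.

The main ingredient is a quantitative $\eta$-compactness property. It is uniform in the anchoring strength, and it excludes boundary vortices as well as zeros of $u$.

\begin{theorem}\label{eta}
There are $r_0,\gamma\in(0,1)$ and $C$, depending only on $\Om$ and $C_0$, with the following property. Let $u$ solve \eqref{GL} with any $0<\e\le1$, $\la\ge0$ and $g$ satisfying {\rm({\bf G})}. For $x\in\bO$ and $R\le r_0$ put
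$$A=C\exp\Big(CR^{2-n}\Big[\int_{\Om\cap B_R(x)}e_\e(u)+\frac\la2\int_{\pO\cap B_R(x)}|u-g|^2\Big]\Big).$$
Then $|u(x)-u(y)|\le A(|x-y|/R)^\gamma$ for all $y\in\bO$, and $1-|u(x)|\le A(\e/R)^\gamma$. If $x\in\pO$ and $\la>0$, then $|u(x)-g(x)|\le A(\la R)^{-\gamma}$.
\end{theorem}

The next theorem shows that \eqref{Lp} and (d) are optimal, that \eqref{bound} cannot in general be weakened, and that the factor $\phi_\e$ is needed.

\begin{theorem}\label{sharp}
{\rm(i)} There are $\Om$, with connected boundary, and a smooth $g$ such that, for every sequence of type {\rm(D)}, the minimizers of $F_\e$ satisfy \eqref{bound}, $\Sigma$ is an $(n-2)$-sphere contained in $\pO$, $\Theta=\pi$, and $\int_\Om|\nabla u_*|^p\ge c/(2-p)$ for $1\le p<2$.

{\rm(ii)} Let $\Om=B_1$, $g\equiv-1$, $\la_\e\to\infty$ and $\la_\e\le\e^{-\alpha}$ for some $\alpha<1$. For any $M_\e\to\infty$ there are solutions with $F_\e(u_\e)\le M_\e L_\e$ and $\|\nabla u_\e\|_{L^p}\to\infty$ for every $p>1$.

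{\rm(iii)} Let $g\equiv1$ and $\la_\e=K\e^{-\alpha}$. Suppose that $\alpha=0$ and $b_1(\Om)>0$, or that $0<\alpha<1$ and $\Om=B_2\setminus\overline B_1$. Then there are solutions with $F_\e(u_\e)\le C|\log\e|$ and $\|\nabla u_\e\|_{L^1}\to\infty$.
\end{theorem}

By (i), the question on the dimension of $\Sigma\cap\pO$ has a negative answer. By (iii), the bound on $\nabla u_\e$ itself stated in \cite[Theorem 1.1]{BPW} requires a topological hypothesis such as $\mathcal H=0$.

Section 2 contains the monotonicity inequality and Section 3 the proof of Theorem \ref{eta}. We prove \eqref{pot} in Section 4 and \eqref{Lp} in Section 5. Sections 6 and 7 complete the proof of Theorem \ref{main}, and Section 8 proves Theorem \ref{sharp}. We use linear elliptic theory \cite{GT,Li} freely, but we do not rely on the results of \cite{BPW}.

\section{A monotonicity inequality uniform in the anchoring strength}

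We drop the index $\e$. In Sections 2 and 3, constants depend only on $\Om$ and $C_0$. Let $B_r^+(x)=B_r(x)\cap\Om$, $\Gamma_r(x)=B_r(x)\cap\pO$ and $d(x)=\dist(x,\pO)$, and let $x^*$ be a point of $\pO$ nearest to $x$. The subscript $\tau$ denotes tangential parts on $\pO$. Set
$$f=1-|u|^2,\quad w=\frac{f^2}{4\e^2},\quad b=\frac\la2|u-g|^2,\quad j=u\times\nabla u,\quad T=e(u)I-\nabla u\otimes\nabla u,$$
and define measures on $\bO$ by
$$E=e(u)\,dx+b\,H^{n-1}\res\pO,\qquad P=w\,dx+b\,H^{n-1}\res\pO.$$
From \eqref{GL} we get $\dv j=0$, $\dv T=0$, $j\cdot\nu=\la\,u\times g$, and
\begin{equation}\label{feq}
-\Delta f+2\e^{-2}|u|^2f=2|\nabla u|^2,\qquad\partial_\nu f=2\la\,u\cdot(u-g).
\end{equation}
Fix an extension $\tilde g$ of $g$ with $\|\tilde g\|_{C^2(\bO)}\le C$ and $\partial_\nu\tilde g=0$.

\begin{lemma}\label{basic}
We have $|u|\le1$, $|\nabla u|\le C/\e$, and
\begin{equation}\label{L1}
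\int_\Om\frac f{\e^2}+\la\int_\pO|u-g|+\sup_{t>0}\frac1t\int_{\{f\le t\}}|\nabla f|^2\le C(1+F(u)).
\end{equation}
\end{lemma}

\begin{proof}
Testing \eqref{GL} with $(|u|^2-1)^+u$ produces only nonnegative terms, so $|u|\le1$. Each component $z$ of $u-\tilde g$ then satisfies $|z|\le C$, $|\Delta z|\le C\e^{-2}$ and $\partial_\nu z+\la z=0$. Let $\ell=c\e$ with $c=c(\Om)$ small. If $\la>0$, the function
$$C\Big(\frac{2d}\ell-\frac{d^2}{\ell^2}+\frac2{\la\ell}\Big)$$
is a barrier for $\pm z$ on $\{d<\ell\}$. Hence $|\partial_\nu z|=\la|z|\le C/\e$ on $\pO$.

Now flatten the boundary and dilate by $1/\ell$. On a half ball we obtain
$$\int a\nabla z\cdot\nabla\zeta+\la\ell\int_\Gamma a_0z\zeta=\int f_0\zeta$$
for test functions $\zeta$. Here $a$ and $a_0>0$ are uniformly smooth, $a$ is uniformly elliptic, $|f_0|\le C$, and $\la\ell|z|\le C$ on $\Gamma$. Neumann estimates bound $\nabla z$ in $L^{2n}_{\rm loc}$. For $k<n$, the derivative $z_k=\partial_kz$ satisfies
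$$\int a\nabla z_k\cdot\nabla\zeta+\la\ell\int_\Gamma a_0z_k\zeta
=-\int\big(f_0\partial_k\zeta+\partial_ka\nabla z\cdot\nabla\zeta\big)-\int_\Gamma\la\ell z\,\partial_ka_0\,\zeta.$$
When we test with a cutoff times $\pm(\pm z_k-t)^+$, $t\ge0$, the second term on the left is nonnegative. So De Giorgi's iteration bounds $z_k$ independently of $\la$. Thus $|\nabla u|\le C/\e$ on $\pO$. The same bound follows in $\Om$ by looking at an interior maximum in
$$\Delta\big(|\nabla u|^2+2\e^{-2}|u|^2\big)\ge2\e^{-2}|\nabla u|^2-4\e^{-4}.$$

Next test \eqref{GL} with $u$, in the spirit of \cite{LR1,BPW}. Since $u\cdot(u-g)\le|u-g|^2$ and $f=f|u|^2+f^2$, we get $\int f/\e^2\le4F(u)$. Testing the equation for $z$ with monotone approximations of ${\rm sgn}\,z$ gives $\la\int_\pO|z|\le\int|\Delta z|\le C(1+F(u))$. Finally, test \eqref{feq} with $\min\{f,t\}$.
\end{proof}

\begin{lemma}
If $X\in C^1(\bO,\R^n)$ is tangent to $\pO$, then
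\begin{equation}\label{stat}
\Big|\int_\Om T:\nabla X+\int_\pO b\dv_\tau X\Big|\le C\int_\Om|\nabla u|(|X|+|\nabla X|).
\end{equation}
For $x\in\bO$ and $r\le1$,
\begin{equation}\label{rellich}
\int_{\Gamma_r(x)}|\nabla_\tau u|^2\le2\la P(B_{2r}(x))+Cr^{-1}E(B_{2r}(x)).
\end{equation}
\end{lemma}

\begin{proof}
For every $X$ we have $\int_\Om T:\nabla X=\int_\pO(e(u)X\cdot\nu-\partial_\nu u\cdot\partial_Xu)$. Taking for $X$ a cutoff times a smooth extension of $\nu$, and using $|\partial_\nu u|^2=2\la b$, gives \eqref{rellich}. If $X$ is tangential, then $\partial_Xg=i(g\times\partial_Xg)g$, so
$$-\partial_\nu u\cdot\partial_Xu=\partial_Xb+\la\,u\cdot\partial_Xg=\partial_Xb-(g\times\partial_Xg)\,j\cdot\nu.$$
As $\dv j=0$, the last term integrates to $-\int_\Om j\cdot\nabla(\tilde g\times\partial_X\tilde g)$. This proves \eqref{stat}.
\end{proof}

For constants $\Lambda$ large and $r_0$ small, set
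$$\Phi(x,r)=e^{\Lambda r}\big(r^{2-n}E(B_r(x))+\Lambda r\big),\qquad\Psi(x,r)=r^{2-n}P(B_r(x))+r.$$
Call $(x,r)$ \emph{admissible} if $r\le r_0$ and either $x\in\pO$ or $B_r(x)\subset\Om$.

\begin{theorem}\label{mono}
For admissible $(x,r)$ we have $r\partial_r\Phi\ge\frac12\Psi$. For all $x\in\bO$ and $r\le r_0$,
\begin{equation}\label{mono2}
\sup_{s\le r}\Phi(x,s)+\int_0^r\Psi(x,s)\frac{ds}s\le C\Phi(x,r).
\end{equation}
\end{theorem}

\begin{proof}
As in \cite{BPW}, take a field $Y$ on $B_r(x)$, tangent to $\pO$, with $Y(x)=0$ and $|\nabla Y(y)-I|\le C|y-x|$. Apply \eqref{stat} to $\zeta(|y-x|)Y$ and let $\zeta$ tend to the indicator function of $[0,r]$. Use ${\rm tr}\,T=(n-2)e(u)+2w$, $T\le e(u)I$ and $|\nabla u|\le r|\nabla u|^2+1/r$. With $E(r)=E(B_r(x))$, the result is
$$(n-2)E(r)+P(B_r(x))\le(1+Cr)\,rE'(r)+CrE(r)+Cr^{n-1}.$$
This gives the first assertion.

In \eqref{mono2} the radii $s\ge r/4$ are trivial. If $d(x)\ge r/4$, use the first assertion at $x$. Otherwise use it at $x^*$ for $d(x)\le s\le r/4$, noting that $B_s(x)\subset B_{2s}(x^*)\subset B_{r/2}(x^*)\subset B_r(x)$, and then at $x$ for $s\le d(x)$.
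\end{proof}

\section{The quantitative $\eta$-compactness property}

Following \cite{BBO}, we modify $j$ so that it is closed away from the vortex cores, and we control its curl by a Newtonian potential. Let $\omega=\chi(|u|^2)j$, where $\chi$ is smooth on $[0,1]$ and $\chi(t)=1/t$ for $t\ge\frac14$. Then $d\omega=0$ where $|u|>\frac12$, and Lemma \ref{basic} gives
\begin{equation}\label{om}
|d\omega|\le Cw,\qquad|\omega-j|\le Cf|\nabla u|\le C\sqrt w.
\end{equation}
On $\pO$ we have $f\le2|u-g|$ and the identity
$$j_\tau+\nabla_\tau(u\times g)=(u-g)\times\nabla_\tau u+u\times\nabla_\tau g.$$
Therefore
\begin{equation}\label{omb}
|\omega_\tau+\nabla_\tau(u\times g)|\le CJ+|\nabla_\tau g|,\qquad J:=|u-g||\nabla_\tau u|.
\end{equation}
The function $J$ does for boundary vortices what $w$ does for interior ones.

\begin{lemma}\label{divcurl}
Let $1<q<\infty$, $B=B_{1/16}$ and $\theta\le\frac1{64}$. Every $1$-form $\xi\in L^q(B)$ satisfies
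$$\|\xi\|_{L^q(B_{2\theta})}\le C_q\big(\theta^{n/q}\|\xi\|_{L^q(B)}+\|d\xi\|_{W^{-1,q}(B)}+\|\dv\xi\|_{W^{-1,q}(B)}\big).$$
\end{lemma}

\begin{proof}
We have $\Delta\xi=\sum\partial_i\partial_k\xi_{ik}$ in $B$, with $\|\xi_{ik}\|_{L^q}$ bounded by the last two terms. Extend $\xi_{ik}$ by zero. The form $\xi'=\sum\partial_i\partial_k\Delta^{-1}\xi_{ik}$ obeys the same bound by the Calder\'on-Zygmund inequality. Apply the mean value inequality to the harmonic form $\xi-\xi'$.
\end{proof}

For a measure $m\ge0$ let $\mathcal I(m)=\iint|y-y'|^{2-n}dm\,dm$. Every signed measure dominated by $m$ has squared $H^{-1}$ norm at most $C\mathcal I(m)$.

For the next lemma and the proof of Proposition \ref{decay}, fix an admissible $(x,r)$, write $\Phi=\Phi(x,r)$ and $\Psi=\Psi(x,r/2)$, and rescale $B_r(x)$ to $B_1$. The rescaled parameters $\e/r$ and $\la r$ are again called $\e$ and $\la$, and now $|\nabla_\tau g|\le Cr$. We have $P(B_{1/2})+r\le C\Psi$. By \eqref{mono2}, for $y\in B_{1/2}\cap\bO$,
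\begin{equation}\label{loc}
\sup_{s\le1/2}s^{2-n}E(B_s(y))+\int_0^{1/2}s^{1-n}P(B_s(y))\,ds\le C\Phi.
\end{equation}

\begin{lemma}\label{newton}
We have $\mathcal I(w\,dx\res B^+_{1/8})\le C\Psi\Phi$. If $x\in\pO$ and $\la\ge4$, then
$$\|u\times g\|^2_{H^{1/2}(\Gamma_{1/4})}\le C(\Psi+\Phi/\la),\qquad
\mathcal I(JH^{n-1}\res\Gamma_{1/8})\le C(\Psi+\Phi/\la)(1+\Phi).$$
\end{lemma}

\begin{proof}
The first measure has mass at most $C\Psi$, and its potential on $B^+_{1/8}$ is at most $C\Phi$ by \eqref{loc}. By \eqref{rellich},
$$Q:=\int_{\Gamma_{1/4}}\big(\la|u-g|^2+\la^{-1}|\nabla_\tau u|^2\big)\le C(\Psi+\Phi/\la).$$
The bound for $u\times g$ follows from $|u\times g|\le|u-g|$ and $\|\cdot\|_{H^{1/2}}^2\le C\|\cdot\|_{L^2}\|\cdot\|_{H^1}$.

We have $\int_{\Gamma_{1/4}}(J+J^2/\la)\le CQ$. By Young's convolution inequality on the hypersurface $\Gamma_{1/4}$, the pairs with $|y-y'|\le1/\la$ contribute at most $C\la^{-1}\int J^2\le CQ$ to $\mathcal I$. For $y\in\Gamma_{1/8}$ and $s\le\frac14$, \eqref{rellich} and \eqref{loc} give
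$$s^{2-n}\int_{\Gamma_s(y)}J\le Cs^{2-n}P(B_{2s}(y))+\frac{C\Phi}{\la s}.$$
The sum over dyadic $s\in[1/\la,1/4]$ is at most $C\Phi$. So the remaining pairs contribute at most $CQ\Phi$.
\end{proof}

\begin{proposition}\label{decay}
There are $\theta,c\in(0,1)$ such that, for every admissible $(x,r)$ with $r\ge\e$,
$$\Phi(x,r)-\Phi(x,\theta r)\ge c\min\{1,\Phi(x,r)\}.$$
\end{proposition}

\begin{proof}
Rescale as above. We claim that for $\beta\le\frac14$ and $\theta\le\frac1{64}$,
\begin{equation}\label{claim}
E(B_\theta)\le C(\theta^n+\beta)\Phi+C\beta^{-1}\Psi(1+\Phi).
\end{equation}

\noindent{\bf Step 1}. \emph{The modulus.} We have $|\nabla u|^2=|j|^2+\frac14|\nabla f|^2+f|\nabla u|^2$. Distinguishing $f\le\beta$ from $f>\beta$ gives $f|\nabla u|^2\le\beta|\nabla u|^2+Cw/\beta$. Test \eqref{feq} with $\zeta^2f$, where $\zeta$ is a cutoff in $B_{1/2}$. Since $|f\partial_\nu f|\le8b$, and $f^2\le4w$ for the rescaled $\e\le1$, we get
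$$\int_{B^+_{1/4}}|\nabla f|^2\le C\beta\Phi+C\Psi/\beta.$$
By \eqref{om}, it remains to estimate $\int_{B_\theta^+}|\omega|^2$.

\smallskip
\noindent{\bf Step 2}. \emph{The phase.} For an interior ball, $\dv\omega=\dv(\omega-j)$. So Lemma \ref{divcurl} with $q=2$, \eqref{om} and Lemma \ref{newton} give \eqref{claim}.

For a boundary ball, flatten $\pO$ by a diffeomorphism from $B$ into $B_{1/8}$ whose differential is within $Cr$ of a rotation. Let $\hat\omega$ be the pull-back of $\omega$. Let $\hat j$ be the Piola transform of $j$, which preserves flux and the equation $\dv j=0$. Then $\|\hat\omega-\hat j\|_{L^2}^2\le C\Psi+Cr^2\Phi\le C\Psi(1+\Phi)$. We extend both fields to $B$ by a reflection that depends on $\la$.

Suppose $\la\le(1+\Phi)/\beta$. Extend tangential components evenly and normal components oddly. Then $d\hat\omega$ has no part on the hyperplane, and $\dv\hat j$ is twice the flux through it. By the trace theorem,
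$$\|\dv\hat j\|_{H^{-1}}^2\le C\la^2\int_{\Gamma_{1/8}}|u-g|^2\le C\la\Psi\le C\beta^{-1}\Psi(1+\Phi).$$

Suppose $\la>(1+\Phi)/\beta$. Extend tangential components oddly and normal components evenly. Then $\dv\hat j=0$, and $d\hat\omega$ has a part on the hyperplane with components $\pm2\hat\omega_\tau$. By \eqref{omb}, the trace theorem and Lemma \ref{newton}, its squared $H^{-1}$ norm is at most
$$C(\Psi+\Phi/\la)(1+\Phi)\le C\Psi(1+\Phi)+C\beta\Phi.$$

In both cases the absolutely continuous part of $d\hat\omega$ has squared $H^{-1}$ norm at most $C\Psi\Phi$. Lemma \ref{divcurl} now gives \eqref{claim}.

\smallskip
\noindent{\bf Step 3}. \emph{Conclusion.} Multiply \eqref{claim} by $\theta^{2-n}$, and fix first $\theta$ and then $\beta$ so that
$$\Phi(x,\theta r)\le\tfrac12\Phi+C\Psi(1+\Phi).$$
Integrating Theorem \ref{mono} over $[r/2,r]$ gives $\Psi\le C(\Phi-\Phi(x,\theta r))$. Hence $\Phi\le C(1+\Phi)(\Phi-\Phi(x,\theta r))$, as required.
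\end{proof}

\begin{proof}[Proof of Theorem \ref{eta}]
By Proposition \ref{decay} and convexity of the exponential, $e^{\Phi(x,\theta r)}-1\le e^{-c}(e^{\Phi(x,r)}-1)$. So there is $\gamma_0\in(0,1)$ such that
\begin{equation}\label{iter}
e^{\Phi(x,s)}-1\le C(s/r)^{\gamma_0}\big(e^{\Phi(x,r)}-1\big)
\end{equation}
for admissible $(x,r)$ and $\e\le s\le r$. We deduce that, for every $x\in\bO$ and $\e\le s\le R$,
$$\Phi(x,s)\le Ce^{C\Phi(x,R)}(s/R)^{\gamma_0}.$$
This is immediate if $t:=\max\{s,d(x)\}\ge R/4$. Otherwise apply \eqref{iter} at $x^*$ between $2t$ and $R/2$. Pass to $x$ using $\Phi(x,t)\le C\Phi(x^*,2t)$ and $e^{Cy}-1\le Ce^{Cy}(e^y-1)$. If $s<t$, apply \eqref{iter} at $x$ between $s$ and $t$.

For $s\le\e$, Lemma \ref{basic} gives $\Phi(x,s)\le Cs/\e$. If also $\e\le R$, we have $\Phi(x,s)\le C\Phi(x,\e)$, and we take the geometric mean of the two bounds. Thus, with $\gamma=\gamma_0/4$,
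$$\Phi(x,s)\le Ce^{C\Phi(x,R)}(s/R)^{2\gamma}\qquad\text{for all }0<s\le R.$$
Apply this, with radius $R/2$, at the points of $B_{R/2}(x)\cap\bO$. Morrey's lemma and $|u|\le1$ give the H\"older estimate.

The other two estimates are trivial if $\e\ge R$ or $\la R\le1$, respectively. Otherwise, the mean of $f^2$ on $B_\e^+(x)$ is at most $C\Phi(x,\e)$, and the mean of $|u-g|^2$ on $\Gamma_{1/\la}(x)$ is at most $C\Phi(x,1/\la)$. Combine these bounds with the H\"older estimate.
\end{proof}

\section{Estimate of the potential and anchoring energies}

In Sections 4 to 7 we assume the hypotheses of Theorem \ref{main} and take $\e$ small. Constants may also depend on $M$ and $K$. Put $L=L_\e$ and $\delta=e^{-L}$. Then $\delta\to0$ and $\e\le\delta$, and in case (D) also $1/\la\le\delta^{1/2}$. By \eqref{mono2},
\begin{equation}\label{upper}
E(B_r(x))\le CLr^{n-2}\qquad\text{for all }x\text{ and }r.
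\end{equation}
Let $\kappa=\gamma/8$, $a=\kappa/(4n)$, and
$$Z=\{x\in\bO:\ \Phi(x,\delta^{2a})>\eta L\}.$$
Fix $\eta>0$ so small that Theorem \ref{eta}, with $R=\delta^{2a}$, has $A\le C\delta^{-\kappa}$ outside $Z$. Then
\begin{equation}\label{off}
f\le C\delta^\kappa\ \text{ on }\bO\setminus Z,\qquad
|u-g|\le C\delta^\kappa\ \text{ on }\pO\setminus Z\ \text{ in case (D)}.
\end{equation}
On the other hand, \eqref{mono2} gives
\begin{equation}\label{lower}
E(B_r(x))\ge cLr^{n-2}\qquad\text{for }x\in Z,\ \delta^{2a}\le r\le r_0.
\end{equation}

\begin{theorem}\label{frost}
For all $x$ and all $r\ge\delta^a$ we have $P(B_r(x))\le Cr^{n-2}$. In case {\rm(D)} we also have $\int_{\Gamma_r(x)}(J+\la^{-1}|\nabla_\tau u|^2)\le Cr^{n-2}$. In particular \eqref{pot} holds.
\end{theorem}

\begin{proof}
On $Z$ we use the covering argument of \cite{BBO,BOS}. For $y\in Z$, \eqref{mono2} provides $r_y\in[\delta^{2a},\delta^a]$ with $\Psi(y,r_y)\le C$, because this interval has logarithmic length $aL$. By \eqref{lower}, $P(B_{r_y}(y))\le CL^{-1}E(B_{r_y}(y))$. Besicovitch's theorem and \eqref{upper} give
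$$P(Z\cap B_r(x))\le CL^{-1}E(B_{2r}(x))\le Cr^{n-2}.$$
Outside $Z$, \eqref{off} and \eqref{L1} give
\begin{equation}\label{off2}
\int_{\Om\setminus Z}\big(w+|\nabla f|^2\big)\le C\delta^\kappa L,\qquad
\int_{\pO\setminus Z}b\le C\delta^\kappa L\ \text{ in case (D)}.
\end{equation}
Here $\delta^\kappa L=o(r^{n-2})$. In case (N) we simply have $b\le2K$. This proves the first bound. The second follows from \eqref{rellich}, since $L/(\la r)\to0$.
\end{proof}

\section{The global $W^{1,p}$-estimate for $p<2$}

We use the $L^s$ Hodge decomposition \cite{ISS,Sch} in the following form. Let $\Pi$ be the $L^2$ projection onto $\mathcal H$. Every smooth $1$-form on $\bO$ can be written as
$$\xi=d\psi_0+d^*\psi_2+\Pi\xi,$$
where $\psi=(\psi_0,\psi_2)$ is smooth, and $\xi\mapsto\psi$ is linear and bounded from $L^s$ to $W^{1,s}$ for all $1<s<\infty$. On $\pO$, the function $\psi_0$ vanishes in case (D), and the normal part of the $2$-form $\psi_2$ vanishes in case (N). By interpolation, the bound is uniform for $s\in[2,3]$ and also holds with the Lorentz space $L^{2,1}$ in place of $L^s$.

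\begin{theorem}\label{Wp}
There is $\phi\in\mathcal G$ such that $h=\phi\times\nabla\phi$ satisfies $|h|\le C\sqrt L$ and $v=\bar\phi u$ satisfies \eqref{Lp}. Every weak limit of $j-h$ as $\e\to0$ belongs to $L^{2,\infty}(\Om)$.
\end{theorem}

\begin{proof}
In case (N), let $U=0$ and $m=w\,dx+H^{n-1}\res\pO$. In case (D), let $U$ be the harmonic extension of $u\times g$ and $m=w\,dx+(1+J)H^{n-1}\res\pO$. Cover $\bO$ by finitely many fixed balls $B_{r/8}(x)$ with $(x,r)$ admissible. Theorem \ref{frost} and Lemma \ref{newton} give
\begin{equation}\label{m}
\|\nabla U\|_{L^2}\le C,\qquad\mathcal I(m)\le CL,\qquad m(B_r(x))\le Cr^{n-2}\ \text{ for }r\ge\delta^a.
\end{equation}
Set $\omega'=\omega+dU$. Choose $\phi\in\mathcal G$ with $|h-\Pi\omega'|\le C$, taking $\phi\equiv1$ if $\mathcal H=0$. Then $|h|\le C\sqrt L$.

For smooth $\xi$, integration by parts with $\dv j=0$, \eqref{om} and \eqref{omb} gives
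$$\Big|\int_\Om(\omega'-\Pi\omega')\cdot\xi\Big|=\Big|\int_\Om\omega'\cdot(d\psi_0+d^*\psi_2)\Big|
\le C\int_\Om\sqrt w\,|\nabla\psi_0|+C\int|\psi|\,dm.$$
Indeed, in case (D) the only boundary term pairs $\psi_2$ with $\nu\wedge\omega'$. In case (N) the only one pairs $\psi_0$ with $j\cdot\nu$, which is bounded by $K$. Sobolev's representation formula gives $|\psi(y)|\le C\int_\Om|x-y|^{1-n}(|\psi|+|\nabla\psi|)\,dx$ on $\bO$. Hence, with $W(x)=\int|x-y|^{1-n}dm(y)$,
\begin{equation}\label{dual}
\Big|\int_\Om(\omega-h)\cdot\xi\Big|\le C\int_\Om\big(W+1+\sqrt w+|\nabla U|\big)\big(|\xi|+|\psi|+|\nabla\psi|\big).
\end{equation}
The function $1+\sqrt w+|\nabla U|$ is bounded in $L^2$.

Write $W=W_1+W_2$, where $W_1$ comes from $|x-y|\ge\delta^a$. Let $\mathcal Mm$ be the maximal function of $m$. As in Hedberg's inequality \cite{He}, \eqref{m} gives
$$W_1\le C\int_0^\infty\min\{\mathcal Mm,s^{-2}\}\,ds\le C\sqrt{\mathcal Mm}.$$
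So $\|W_1\|_{L^{2,\infty}}\le C$, and $\int_\Om W_1^p\le C/(2-p)$. Next, $\|W_2\|_{L^1}\le C\delta^a$ and $\|W_2\|_{L^2}^2\le C\mathcal I(m)\le CL$. Thus
\begin{equation}\label{interp}
\int W_2^p\le\|W_2\|_{L^1}^{2-p}\|W_2\|_{L^2}^{2p-2}\le CLe^{-a(2-p)L}\le\frac C{2-p}.
\end{equation}
By duality, $\int|\omega-h|^p\le C/(2-p)$ for $\frac32\le p<2$, and hence for $1\le p<2$. Since $W_2\to0$ in $L^{3/2}$, \eqref{dual} also shows that weak limits of $\omega-h$ lie in $(L^{2,1})^*=L^{2,\infty}$. They are also the weak limits of $j-h$, because $\|\omega-j\|_{L^1}\le C\e\sqrt L$.

Finally, $v\times\nabla v=j-|u|^2h$, and so
\begin{equation}\label{gradv}
|\nabla v|\le|v\times\nabla v|+|\nabla f|+f|\nabla v|\le|\omega-h|+|\nabla f|+C\sqrt w.
\end{equation}
The set $\{f>\sqrt\e\}$ has measure at most $C\e$ by \eqref{pot}. Using \eqref{L1} on its complement, we find
\begin{equation}\label{gradf}
\|\nabla f\|_{L^1}\le C\delta^{1/4}\sqrt L,\qquad\|\nabla f\|_{L^2}^2\le CL.
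\end{equation}
So $\nabla f$ is estimated as in \eqref{interp}, and \eqref{Lp} follows.
\end{proof}

Section 7 needs a scale invariant version. Fix $q\in(1,\frac n{n-1})$.

\begin{lemma}\label{morrey}
For $x\in\bO$ and $r\ge\delta^a$ we have $\int_{B_r^+(x)}|\nabla v|^q\le Cr^{n-q}$.
\end{lemma}

\begin{proof}
Let $N(x,r)=r^{1-n/q}\|\omega-h\|_{L^q(B_r^+(x))}$. For admissible $(x,r)$ with $r\ge\delta^a$, repeat Step 2 of Proposition \ref{decay} for $\omega-h$ and $j-h$. Use the first reflection in case (N) and the second in case (D), so that $h$ creates no boundary term.

The two flattened fields differ by at most $C\sqrt w+Cr|\omega-h|$. By Theorem \ref{frost}, the rescaled $w$ and, in case (D), $J$ have bounded mass. Such measures are bounded in $W^{-1,q}$. In case (D) the rescaled $u\times g$ is bounded in $H^{1/2}$ by Lemma \ref{newton}, and in case (N) the flux is bounded. So Lemma \ref{divcurl} gives
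$$N(x,\theta r)\le(C\theta+C_\theta r)N(x,r)+C_\theta\qquad\text{for all }\theta\le\tfrac1{64}.$$
Fix $\theta$, and then $r_1$, so that the factor is at most $\frac12$ for $r\le r_1$. Theorem \ref{Wp} bounds $N$ at any fixed radius. Iterating, first at $x^*$ and then, for radii below $d(x)$, at $x$, gives $N(x,r)\le C$ for all $r\ge\delta^a$. Conclude by \eqref{gradv}, Theorem \ref{frost}, and the bound $\int|\nabla f|^q\le C\delta^{1/8}L\le Cr^{n-q}$ from \eqref{gradf}.
\end{proof}

\section{Proof of Theorem \ref{main} (a), (b), (c)}

Pass to a subsequence along which $v\rightharpoonup u_*$, $h/\sqrt L\to h_*$, $E/L\rightharpoonup\mu_*$ and $\bar\phi g\rightharpoonup g_*$. We may assume that $g$ converges in $C^1$, that $\la$ converges in case (N), and that $\overline Z$ converges in the Hausdorff sense to a closed set $\Sigma$, possibly empty.

\medskip
\noindent{\bf Part (a).} By \eqref{pot}, $|u_*|=1$ and $j-h=v\times\nabla v-fh\rightharpoonup u_*\times\nabla u_*$. This field is divergence free, has modulus $|\nabla u_*|$, and lies in $L^{2,\infty}$ by Theorem \ref{Wp}. In case (D), $\int_\pO|v-g|^2\le C/\la\to0$. In case (N), traces converge in $L^1$, and we pass to the limit in
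$$\int_\Om(j-h)\cdot\nabla\zeta=\la\int_\pO\zeta\,v\times(\bar\phi g),\qquad\zeta\in C^1(\bO).$$

\noindent{\bf Part (c).} Theorem \ref{eta} with $R=r_0$ gives $[u]_{C^{0,\gamma}}\le C\delta^{-C}$. Interpolating with \eqref{off}, we find $\gamma_1>0$ such that $f$ and, in case (D), $u-g$ are bounded in $C^{0,\gamma_1}$ outside $Z$.

Let $(x,r)$ be admissible with $\overline{B_r(x)}\cap\Sigma=\emptyset$. For small $\e$ write $v=\rho e^{i\varphi}$ in $B_r^+(x)$. By \eqref{off} and \eqref{off2}, $\rho\to1$ in $H^1$ and in $C^{0,\gamma_1/2}$. The phase, normalized modulo $2\pi$, is bounded in $W^{1,q}$ and solves
$$\dv(\rho^2\nabla\varphi-fh)=0,\qquad\text{where }\|fh\|_{L^\infty}\to0.$$
In case (N) its conormal data on $\Gamma_r(x)$ are bounded by $K$. In case (D) its trace is a phase of $g$ plus $\arg(u\bar g)$. The last function is bounded in $C^{0,\gamma_1}$. By \eqref{off2} and Theorem \ref{frost},
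$$\|\arg(u\bar g)\|_{H^{1/2}(\Gamma_r(x))}^2\le C(\delta^\kappa L/\la)^{1/2}\la^{1/2}\to0.$$
In both cases, the De Giorgi and Caccioppoli estimates bound $\varphi$ in a H\"older space and in $H^1$ on $B^+_{r/2}(x)$. So $\varphi$ converges, with a smaller H\"older exponent, to a harmonic phase $\varphi_*$ of $u_*$. Caccioppoli's inequality for
$$\dv\big(\rho^2\nabla(\varphi-\varphi_*)\big)=\dv\big(f(h+\nabla\varphi_*)\big)$$
then gives strong convergence in $H^1(B^+_{r/4}(x))$.

On the boundary, $e^{i\varphi_*}=g_*$ in case (D), and $\partial_\nu\varphi_*=(\lim\la)\,e^{i\varphi_*}\times g_*$ in case (N). Schauder estimates, applied repeatedly in case (N), give the stated regularity.

\medskip
\noindent{\bf Part (b).} We have $\nabla u=\phi(\nabla v+ivh)$ and $P(\bO)\le C$. By (c), outside $\Sigma$ the measures $E/L$ and $T\,dx/L$ converge to $\frac12|h_*|^2dx$ and $T_0\,dx$, where $T_0=\frac12|h_*|^2I-h_*\otimes h_*$. By \eqref{upper} and \eqref{lower},
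$$cr^{n-2}\le\mu_*(B_r(x))\le Cr^{n-2}\qquad\text{for }x\in\Sigma,\ r\le r_0.$$
Hence $H^{n-2}(\Sigma)<\infty$. By Theorem \ref{mono}, $\mu_*\res\Sigma$ has a positive finite $(n-2)$-density $\Theta$ at every point of $\Sigma$. By Preiss's theorem \cite{Pr}, a measure with this property is rectifiable, and it equals $\Theta H^{n-2}\res\Sigma$.

Along a subsequence, $T\,dx/L\rightharpoonup T_0\,dx+S\,\mu_*\res\Sigma$, where $S$ is symmetric, $S\le I$ and ${\rm tr}\,S=n-2$. Let $X$ be tangential. Then $\int T_0:\nabla X=-\int_\pO(h_*\cdot\nu)(h_*\cdot X)=0$. The boundary integral in \eqref{stat} is $O(1)$ and the right side is $O(\sqrt L)$. Therefore $\int_\Sigma S:\nabla X\,d\mu_*=0$.

We identify $S$ as in \cite{AS,Ch}. Blow up at a Lebesgue point of $S$ where $\mu_*\res\Sigma$ has an approximate tangent plane $V$. We obtain $\int_VS:\nabla X\,dH^{n-2}=0$, with $S$ constant, for compactly supported $X$. At an interior point, $X=\zeta\xi$ with $\xi\in\R^n$ gives $S\xi\in V$. At a boundary point, $V\subset\nu^\perp$ and $X$ must be tangent to $\nu^\perp$. Then $X=\zeta\xi$ gives $S\xi\in V$ for $\xi\perp\nu$, and $X=(y\cdot\nu)\zeta\nu$ gives $S\nu\cdot\nu=0$. By symmetry, $S\nu=0$.

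In both cases the range of $S$ lies in $V$. Since $S\le I$ and ${\rm tr}\,S=n-2$, $S$ is the orthogonal projection onto $V$. This proves (b). \qed

\section{Proof of Theorem \ref{main} (d)}

We use monotonicity to force a nonzero degree, and then estimate the energy on two-dimensional slices. Both ideas appear, in the interior, in \cite{PS}. Here the degree is obtained from Proposition \ref{decay}, applied to a blow-up of nearly minimal density.

Fix $\sigma\in(0,a)$. Consider a subsequence, points $x_\e\in\bO$, and radii $r_\e\to0$ with $\limsup|\log r_\e|/L<\sigma$. Rescale $B_{r_\e}(x_\e)$ to $B_1$. We keep $L$ and $\delta$ unchanged, use the same letters for all rescaled objects, and write $\mu=E/L$. Along a further subsequence:
\begin{itemize}
\item the domains converge to $\Om_\infty$, which is $\R^n$ or a half space;
\item $\mu\rightharpoonup\mu_\infty$, and $\overline Z\to\Sigma_\infty$ locally;
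\item $v\rightharpoonup v_\infty$ in $W^{1,q}_{\rm loc}$, by Lemma \ref{morrey}.
\end{itemize}
Here the boundary is flattened by maps tending to the identity. We call such a limit a \emph{blow-up}.

The arguments of Section 6 apply to it. Indeed, \eqref{upper}, \eqref{lower}, Theorem \ref{frost} and Lemma \ref{morrey} are scale invariant, the H\"older bounds improve, and the errors in \eqref{off2} still tend to zero. Moreover $|h|^2=o(L)$, $g$ tends to a constant, and $\la$ tends to $0$ in case (N) and to $\infty$ in case (D). We obtain the following.
\begin{itemize}
\item[(B1)] ${\rm spt}\,\mu_\infty=\Sigma_\infty$, and $\mu_\infty(B_s(y))\ge cs^{n-2}$ for $y\in\Sigma_\infty$ and $s>0$.
\item[(B2)] On compact subsets of $\overline\Om_\infty\setminus\Sigma_\infty$, $P\to0$ and $v\to v_\infty$ uniformly and in $H^1$. Also $\dv(v_\infty\times\nabla v_\infty)=0$ and $\int_{B_R\cap\Om_\infty}|\nabla v_\infty|\le CR^{n-1}$. On $\partial\Om_\infty$, $v_\infty$ is constant in case (D), and $v_\infty\times\nabla v_\infty$ has zero flux in case (N).
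\end{itemize}
Call the blow-up \emph{flat of density $\Theta_0$} if $\mu_\infty=\Theta_0H^{n-2}\res V$ for an affine $(n-2)$-plane $V$ and some $\Theta_0>0$. In that case the identification of $S$ shows that the derivatives along $V$ satisfy
\begin{equation}\label{tilt}
\int_{B_R^+}|\nabla_Vu|^2=o(L)\qquad\text{for every }R.
\end{equation}
Let $\Theta_\sigma$ be the infimum of the densities of flat blow-ups. It is positive by (B1). At almost every $x\in\Sigma$, taking $x_\e=x$ and $r_\e\to0$ slowly gives a flat blow-up of density $\Theta(x)$. The next two lemmas show that $\Theta_\sigma\ge\pi(1-2\sigma)$. Letting $\sigma\to0$ then proves (d).

\begin{lemma}
A flat blow-up with nonconstant $v_\infty$ has density $\Theta_0\ge\pi(1-2\sigma)$.
\end{lemma}

\begin{proof}
If $V\subset\Om_\infty$, let $k$ be the degree of $v_\infty$ around $V$. If $V\subset\partial\Om_\infty$, then $v_\infty$ has a continuous phase on $\overline\Om_\infty\setminus V$. In case (D) let $2\pi k$ be the difference of its values on the two halves of $\partial\Om_\infty\setminus V$, and in case (N) let $k=0$.

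Suppose $k=0$. Then $v_\infty=e^{i\varphi}$, and $\varphi\in W^{1,q}_{\rm loc}(\overline\Om_\infty)$ because $H^{n-1}(V)=0$. By (B2), $\varphi$ is harmonic with constant Dirichlet or zero Neumann data, so it extends to an entire harmonic function. The growth bound in (B2) makes it constant. Hence $k\ne0$.

Let $D$ be a small disc orthogonal to $V$ and centered on $V$. If $V\subset\partial\Om_\infty$, take a half disc with diameter $I$ on the boundary; otherwise put $I=\emptyset$. Fix a small $\beta>0$. Average over translates along a unit ball of $V$ and use Theorem \ref{frost}. This gives a translate, depending on $\e$ and still called $D$, with
$$\frac1{2L}\int_D|\nabla v|^2+\beta\int_Dw+\beta\int_I\big(\la|u-g|^2+\la^{-1}|\nabla_\tau u|^2\big)\le\Theta_0+C\beta+o(1).$$
Since $|\nabla u|\le C/\e$, the set $D\cap\{|v|<1-\beta\}$ is covered by a bounded number of discs of radius $\e\le\delta^{1-\sigma}$. On $I$, the function $|u-g|^2$ has bounded variation and integral $O(1/\la)$. So $I\cap\{|v-g|>\beta\}$ is covered by a bounded number of intervals of length $O(1/\la)=O(\delta^{1/2-\sigma})$. Let $z_1,\dots,z_N$ be the centers of these discs and intervals. By (B2) they tend to the center of $D$.

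Pass to a subsequence along which $N$ is fixed and the limits
$$t_{il}=\lim L^{-1}\big|\log|z_i-z_l|\big|,\qquad t_i=\lim L^{-1}|\log\dist(z_i,I)|$$
exist in $[0,\infty]$. Put $t_i=0$ if $I=\emptyset$. For $t>0$ different from these numbers, let $C_i(t)=\{z\in\overline D:|z-z_i|=\delta^t\}$. For small $\e$ there are two situations in which this curve has a winding number.
\begin{itemize}
\item If $t_i<t<1-\sigma$, it is a circle on which $|v|\ge1-\beta$.
\item If $t<\min\{t_i,\frac12-\sigma\}$, it is an arc of angle $\pi+o(1)$ on which $|v|\ge1-\beta$. The change of phase along it is within $C\beta$ of $2\pi$ times an integer, and that integer is its winding number.
\end{itemize}
The curves $C_i(t)$ enclose clusters of the points $z_l$. Winding numbers add when a cluster splits as $t$ increases, and for small $t$ their sum over the clusters is $\pm k\ne0$. Choose at each splitting a cluster with nonzero winding number. We find $i$ such that $C_i(t)$ has nonzero winding number for $t<\frac12-\sigma$. If $t_i<\frac12-\sigma$, all later curves are circles, and we continue the choice up to $t=1-\sigma$.

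By the Cauchy-Schwarz inequality, $\frac12\int_{C_i(t)}|\nabla v|^2$ is at least $(1-C\beta)\pi\delta^{-t}$ on these circles and at least $(1-C\beta)2\pi\delta^{-t}$ on these arcs. Integrating in the radius gives
$$\Theta_0+C\beta\ge(1-C\beta)\min\big\{2\pi(\tfrac12-\sigma),\ \pi(1-\sigma)\big\}.$$
Let $\beta\to0$.
\end{proof}

\begin{lemma}
If there is a flat blow-up of density $\Theta_0<2\Theta_\sigma$, then there is a flat blow-up of density at most $\Theta_0$ with nonconstant $v_\infty$.
\end{lemma}

\begin{proof}
Suppose not. We work in the variables of the given blow-up, recentered so that $0\in V$. Let $c_n$ be the volume of the unit ball of $\R^{n-2}$. Let $t=\delta^{\sigma'}$, where $\sigma'>0$ is so small that the radii $r_\e t$ are still allowed in a blow-up.

For $\eta_\e\to0$ slowly enough, let $G$ be the set of $y\in B_1\cap\bO$ such that
$$\int_{B_s^+(y)}|\nabla_Vu|^2\le\eta_\e Ls^{n-2}\qquad\text{for all }s\le1.$$
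By \eqref{tilt}, \eqref{upper} and Vitali's lemma, $\mu(B_1\setminus G)\to0$. Thus $\mu(G)\to c_n\Theta_0$.

\smallskip
\noindent{\bf Step 1}. \emph{Every blow-up at points $y_\e\in G$ and scales $s_\e\in[t,1]$ either has zero measure, or is flat with plane parallel to $V$ and density at most $\Theta_0$.}

This is clear if $s_\e$ stays away from $0$. Otherwise apply \eqref{stat} to tangential fields converging to $\zeta\xi$ with $\xi\in V$. Such fields exist because $V$ is parallel to any limiting boundary. By the definition of $G$, the limit measure is invariant under translations along $V$. For such a measure, the ratio of the mass of $B_R$ to $R^{n-2}$ is continuous and nondecreasing in $R$.

Put $\Theta(y,s)=\mu(B_s(y))/(c_ns^{n-2})$. We claim that, uniformly for $y\in G$ and $t\le s\le s'\le1$,
\begin{equation}\label{almost}
\Theta(y,s)\le\Theta(y,s')+o(1)\le\Theta_0+o(1).
\end{equation}
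To prove the first inequality, fix a large $N$ and consider three ranges of radii. Below $d(y)$, use Theorem \ref{mono} at $y$. Above $Nd(y)$, use it at $y^*$, with an error $C/N$. In between, use the invariance of the limit at scale $d(y)$. Now let $N\to\infty$. The second inequality follows from the first, since $\Theta(y,1)\le\Theta_0+o(1)$.

By invariance and (B1), the limit measure is a sum of planes parallel to $V$. By \eqref{almost}, their densities add up to at most $\Theta_0$. Zooming in slowly on one of them gives a flat blow-up, so each density is at least $\Theta_\sigma$. Hence there is at most one plane.

\smallskip
\noindent{\bf Step 2}. \emph{The set $G'=\{y\in G:\dist(y,Z)\le2t\}$ satisfies $\mu(G')\to c_n\Theta_0$.}

Let $s\in[t,1]$ be dyadic, and let $y\in G$ satisfy $s<\dist(y,Z)\le2s$. Any blow-up along such pairs $(y,s)$ is flat by Step 1, so by our assumption its limit map is constant. By (B2), uniformly in such pairs,
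$$\int_{B^+_{s/2}(y)}|\nabla v|^2+P(B_{s/2}(y))=o(s^{n-2}).$$
By \eqref{upper} and \eqref{lower}, for each $s$ these points are covered by at most $Cs^{2-n}$ of the balls $B_{s/2}(y)$. There are $O(L)$ values of $s$. Since $|\nabla u|^2\le2|\nabla v|^2+2|h|^2$ and $|h|^2=o(L)$, we get $E(G\setminus G')=o(L)$.

\smallskip
\noindent{\bf Step 3}. \emph{A contradiction.} Let $y\in G'$. If $d(y)\ge t^{1/3}$, apply Proposition \ref{decay} at $y$ to the radii in $[t^{1/2},t^{1/3}]$. Otherwise apply it at $y^*$ to the radii in $[t^{1/4},t^{1/5}]$. On these balls $\Phi\ge cL\ge1$ by \eqref{lower}, and the number of steps is at least $c\sigma'L$. Put $\ell=t^{1/2}$. With \eqref{almost} we obtain $c_1>0$ such that, for small $\e$,
\begin{equation}\label{drop}
\Theta(y,\ell)\le\Theta_0-c_1\qquad\text{for all }y\in G'.
\end{equation}

For $z\in V$, let $G'_z$ be the set of points of $G'$ whose projection to $V$ lies in $B_\ell(z)$. For small $\e$, any $y,y'\in G'_z$ satisfy $|y-y'|<3\ell$. Otherwise the blow-up at $y$ with scale $|y-y'|/2$ would have two points in its support whose difference is not in $V$, contrary to Step 1.

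By Step 1 and \eqref{drop}, every blow-up at points of $G'$ with scale $\ell$ is the plane $V$ with density at most $\Theta_0-c_1$. Hence $\mu(G'_z)\le(\Theta_0-c_1+o(1))\,c_n\ell^{n-2}$ uniformly in $z$. Integrating over $z\in V\cap B_{1+\ell}$ gives $\mu(G')\le c_n(\Theta_0-c_1)+o(1)$. This contradicts Step 2.
\end{proof}

\section{Proof of Theorem \ref{sharp}}

\noindent{\bf Part (i).} Write $x=(x',x_n)\in\R^{n-1}\times\R$ and $z=|x'|-2+ix_n$. Let $\Om=\{|z|<1\}$ and $g=z$. The boundary is connected and contains the unit $(n-2)$-sphere $\Sigma_0=\{z=-1\}$. The unimodular map
$$u=\frac{1+\la^{-1}+z}{1+\la^{-1}+\bar z}$$
satisfies $|\nabla u|=2/|1+\la^{-1}+z|$, and $|u-g|\le2/(\la|1+\la^{-1}+z|)$ on $\pO$. So its energy is at most $2\pi H^{n-2}(\Sigma_0)\log\la+C$. A standard vortex at $z=-1+s$ with boundary value $g$ has energy at most $\pi(1+s)^{n-2}H^{n-2}(\Sigma_0)|\log\e|+C_s$. Hence minimizers satisfy \eqref{bound}, and $\mu_*(\bO)\le\pi H^{n-2}(\Sigma_0)$.

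By Theorem \ref{main} (a) and (c), $\Sigma$ meets every closed meridian disc, since $g$ has degree one on its boundary. So $x\mapsto(x'/|x'|,0)$ maps $\Sigma$ onto $\Sigma_0$. By the area formula and (d),
$$H^{n-2}(\Sigma_0)\le\int_\Sigma|x'|^{2-n}dH^{n-2}\le H^{n-2}(\Sigma)\le\frac{\mu_*(\bO)}\pi\le H^{n-2}(\Sigma_0).$$
Equality holds throughout. As $\Sigma={\rm spt}\,\mu_*$, we get $\Sigma=\Sigma_0$ and $\Theta=\pi$. In each meridian disc, the phase of $u_*$ changes by at least $\pi$ along each arc $|1+z|=s<1$. Therefore $\int|\nabla u_*|^p\ge c\int_0^1s^{1-p}ds=c/(2-p)$.

\medskip
For the other two parts we construct solutions without zeros.

\begin{lemma}\label{exist}
Let $0<\alpha<1$, and let $\phi:\bO\to\mathbb S^1$ be smooth with $\la+|\nabla\phi|\le C\e^{-\alpha}$. There is $\beta\in(0,\frac12)$ such that, for small $\e$, every minimizer of $F_\e$ among the maps $u=\rho e^{i\varphi}\phi$ with $\rho,\varphi\in H^1(\Om)$ and $\rho\ge1-\beta$ solves \eqref{GL}.
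\end{lemma}

\begin{proof}
Minimizers exist by the direct method, and $\rho\le1$ by truncation. Let $h=\phi\times\nabla\phi$. The field $\rho^2(\nabla\varphi+h)$ is divergence free, and its flux is bounded by $\la$. Fix $s>n/(1-\alpha)$. If $\beta=\beta(s,\Om)$ is small, a perturbation of the $W^{1,s}$ estimate for the Neumann Laplacian gives $\|\nabla\varphi+h\|_{L^s}\le C\e^{-\alpha}$. Variations that increase $\rho$ show that, weakly,
$$-\Delta(1-\rho)+\frac{1-\rho}{2\e^2}\le|\nabla\varphi+h|^2,\qquad\partial_\nu(1-\rho)\le2\la.$$
Comparison with the linear problem yields
$$1-\rho\le C\e^{2-2n/s}\|\nabla\varphi+h\|_{L^s}^2+C\e\la\to0.$$
So the constraint is inactive.
\end{proof}

The same proof applies in the symmetry classes used below, by averaging test functions over the symmetry group.

\medskip
\noindent{\bf Part (ii).} Take $N$ hyperplanes through $\{x_1=x_2=0\}$ at successive angles $\pi/N$. Apply Lemma \ref{exist} with $\phi=1$, in the class where $\rho$ is even and $\varphi$ is odd under each of the $N$ reflections. Let $d_N$ be the distance to the union of the hyperplanes, with alternating signs in the $2N$ sectors. The competitor
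$$\rho=1,\qquad\varphi=2\arctan\frac{d_N}{1-|x|+\la^{-1}}$$
shows that $F_\e(u)\le CN\log\la\le CNL_\e$. Choose $N\to\infty$ with $N=o(M_\e)$ and $N\log\la=o(\la)$. Then $F_\e(u)\le M_\e L_\e$ and $u\to-1$ in $L^2(\pO)$, so $\int_\pO|\varphi|^p\ge c$.

Since $\varphi$ vanishes on the hyperplanes, Poincar\'e's inequality in the angular variable gives $\|\varphi\|_{L^p}\le CN^{-1}\|\nabla\varphi\|_{L^p}$. By the trace inequality,
$$c\le C\int_\Om\big(|\varphi|^p+|\varphi|^{p-1}|\nabla\varphi|\big)\le CN^{1-p}\|\nabla u\|_{L^p}^p.$$

\noindent{\bf Part (iii).} Choose $\phi_1\in\mathcal G$ with $h_1=\phi_1\times\nabla\phi_1\ne0$. Let $\phi=\phi_1^N$ with $N=\lfloor|\log\e|^{1/2}\rfloor$, so that $F_\e(\phi)\le C|\log\e|$. If $\alpha=0$, apply Lemma \ref{exist} directly, with exponent $\frac12$. In the shell, $\phi$ is radial, and we minimize over radial $\rho$ and $\varphi$ with $|\varphi|\le1$ on $\pO$. This extra constraint is inactive, because the boundary values are locally constant and $\int_\pO|u-1|^2\le C|\log\e|/\la\to0$. In both cases
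$$C\int_\Om|\nabla u|\ge\int_\Om(\nabla\varphi+Nh_1)\cdot h_1=N\int_\Om|h_1|^2+\int_\pO\varphi\,h_1\cdot\nu\to\infty.$$
This completes the proof. \qed

\begin{remark}
Two questions are not settled here. First, we obtain the endpoint space $L^{2,\infty}$ for $\nabla u_*$, but we do not prove that $\nabla v_\e$ is bounded in it; the obstacle is the term $W_2$ in Section 5. Second, we do not determine which densities larger than $\pi$ occur on $\Sigma\cap\pO$.
\end{remark}

\end{document}
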